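\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\mpc}{\mu_{pc}^{\#}}
\newcommand{\mb}{\mu_{b}^{\#}}
\newcommand{\ps}{ps^{\#}}
\DeclareMathOperator{\Ls}{Ls}

\title{Grothendieck's theorem over pseudocompact spaces:\\
a local form and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reznichenko proved that pseudocompact subspaces of $C_p(X)$ are precompact
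when $X$ is pseudocompact and has a dense Lindel\"of $\Sigma$-subspace. We
remove the density assumption. It suffices, for instance, that every non-empty
open set contain a non-empty $G_\delta$-set lying in the closure of a
Lindel\"of $\Sigma$-subspace, or of a web-compact one. Among classes of spaces
of cardinality at most $\cc$ closed under finite powers and countable sums, we
determine exactly those whose continuous images can replace Lindel\"of
$\Sigma$-spaces. Examples in ZFC show that a dense hereditarily Lindel\"of
subspace is not enough, and that the theorem does not extend to bounded
subsets of $C_p(X)$. The variants of the theorem known under
$\mathrm{MA}+\lnot\mathrm{CH}$ and $\mathrm{PFA}$ fail under $\diamondsuit$.
\end{abstract}

\section{Introduction}

For a Tychonoff space $X$, write $C_p(X)$ for the continuous real functions on
$X$ with the pointwise topology. By the theorems of Eberlein \cite{Eb} and
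Grothendieck \cite{Gr}, relatively countably compact subsets of $C_p(X)$ are
precompact, that is, have compact closure, whenever $X$ is countably compact.
Following \cite{R24}, call $X$ \emph{$\mpc$-complete} if all pseudocompact
subspaces of $C_p(X)$ are precompact. Call it \emph{$\mb$-complete} if the
same holds for all bounded subsets, a set being \emph{bounded} when every
continuous function $C_p(X)\to\R$ is bounded on it. A space that is both
pseudocompact and $\mpc$-complete is \emph{$\mpc$-pseudocompact}. As Tkachuk
observed (see \cite{R24}), Shakhmatov's pseudocompact space \cite{Sh} is not
$\mpc$-complete.

Reznichenko \cite[Theorem 1]{R24} proved that a pseudocompact space is
$\mpc$-pseudocompact if it has a dense subspace of one of the following kinds:
(R1) a pointwise nearly $q_D$-space;
(R2) a $\sigma$-$\beta$-unfavorable space;
(R3) a strongly Bouziad space;
(R4) a $\widetilde W$-space;
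(R5) a space of countable $\pi$-character;
(R6) a Lindel\"of $\Sigma$-space;
(R7) a continuous image of a $k_\sigma$-flavoured space $Z$, provided that
\begin{itemize}
\item[(a)] $Z$ is $\om$-stable and its finite powers have countable extent, or
\item[(b)] $\mathrm{MA}+\lnot\mathrm{CH}$ holds and the finite powers of $Z$
have countable extent, or
\item[(c)] $\mathrm{PFA}$ holds and $Z$ has countable extent.
\end{itemize}
The principal case is (R6). The proofs of (R6) and (R7) show that the dense
subspace $A$ is a \emph{$pf^{\#}$-space}: every pseudocompact subspace of
$C_p(A)$ has a point of countable character.

We use a weaker property. Call $A$ a \emph{$\ps$-space} if in every
pseudocompact subspace $P$ of $C_p(A)$ some sequence of non-empty open subsets
of $P$ converges to a point. We also replace density by a much weaker, local
condition.

\begin{theorem}\label{t:main}
Let $X$ be a pseudocompact space. Suppose that for every non-empty open
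$U\subset X$ there are a $\ps$-subspace $A\subset X$ and a countable family
$\cB$ of non-empty open subsets of $U$ such that every closed neighborhood of
$\cl A$ contains a member of $\cB$. Then $X$ is $\mpc$-pseudocompact.

All web-compact spaces, in particular all Lindel\"of $\Sigma$-spaces, are
$\ps$-spaces.
\end{theorem}

Taking $A$ dense and $\cB=\{U\}$ gives (R6) and (R7). Taking for $A$ a point
gives (R5). Between these extremes lies the following case.

\begin{corollary}\label{c:gd}
Let $X$ be a pseudocompact space in which every non-empty open set contains a
non-empty $G_\delta$-set lying in the closure of a Lindel\"of
$\Sigma$-subspace (or of a web-compact subspace) of $X$. Then $X$ is
$\mpc$-pseudocompact.
\end{corollary}

The next theorem shows that the $\ps$-property is the right hypothesis.

\begin{theorem}\label{t:conv}
Let $\mathcal K$ be a class of spaces of cardinality at most $\cc$ such that
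$\bigoplus_{n\ge1}Z^n\in\mathcal K$ for all $Z\in\mathcal K$. The following
are equivalent:
\begin{enumerate}
\item every pseudocompact space containing a dense continuous image of a
member of $\mathcal K$ is $\mpc$-pseudocompact;
\item every member of $\mathcal K$ is a $\ps$-space.
\end{enumerate}
\end{theorem}

The cardinality bound is used only for $(1)\Rightarrow(2)$, and we do not know
whether it can be omitted there.

One may also hope to weaken `Lindel\"of $\Sigma$' to `Lindel\"of' in (R6), to
prove (R7b) and (R7c) in ZFC, or to obtain $\mb$-completeness in the
conclusion. None of this is possible.

\begin{theorem}\label{t:neg}
There are pseudocompact spaces which are not $\mpc$-complete and contain,
respectively,
\begin{enumerate}
\item a dense $\om$-stable subspace with Lindel\"of finite powers;
\item a dense hereditarily Lindel\"of subspace;
\item (under $\diamondsuit$) a dense continuous image of a space of countable
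tightness with hereditarily Lindel\"of finite powers.
\end{enumerate}
There is also a pseudocompact space with a dense $\sigma$-compact subspace
which is not $\mb$-complete.
\end{theorem}

Under CH, a counterexample with a dense Lindel\"of subspace can already be
obtained from a space of Shakhmatov's type and Matveev's theorem that dense
pseudocompact subspaces of $2^{\om_1}$ have dense Lindel\"of subspaces (see
\cite{Ai}). Items (1) and (2) need no additional axioms.
Table~\ref{tab} collects the results.

\begin{table}[h!]\centering
\begin{tabular}{l|l|l}
pseudocompact spaces & $\mpc$ & $\mb$\\ \hline\hline
with a dense Lindel\"of $\Sigma$-subspace
 & $+$ \cite{R24} & $-$ Example~\ref{e:b}\\ \hline
with a dense web-compact subspace
 & $+$ Theorem~\ref{t:main} & $-$\\ \hline
as in Corollary~\ref{c:gd}
 & $+$ Theorem~\ref{t:main} & $-$\\ \hline
with a dense subspace Lindel\"of in finite powers
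 & $-$ Example~\ref{e:L} & $-$\\ \hline
with a dense hereditarily Lindel\"of subspace
 & $-$ Example~\ref{e:hL} & $-$
\end{tabular}
\caption{Grothendieck's theorem over pseudocompact spaces.}\label{tab}
\end{table}

Section~\ref{s:sc} deals with separately continuous functions.
In Section~\ref{s:mpc} we derive Theorem~\ref{t:main} from a game version,
Theorem~\ref{t:game}, which also contains (R1), (R2) and (R4). Condition (R3)
is not discussed in this paper. Theorem~\ref{t:conv} is proved in
Section~\ref{s:conv}. In Section~\ref{s:ex} we give a space to which
Corollary~\ref{c:gd} applies although none of (R1), (R2), (R4)--(R7) does, and
we prove Theorem~\ref{t:neg}.

\section{Definitions and Notations}

Spaces are Tychonoff and non-empty. For standard facts we refer to
\cite{En,Ar}. We write $2=\{0,1\}$, and $C_p(X,E)$ for the subspace of
$E$-valued functions in $C_p(X)$.

\subsection{Compactness-type properties}

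A space $A$ is \emph{web-compact} if it has a countable family $\mathcal N$ of
non-empty subsets such that a dense set of points $a\in A$ satisfy:
\begin{itemize}
\item[(W)] there are $N_0\supset N_1\supset\dots$ in $\mathcal N$, all
containing $a$, such that every sequence of points $a_k\in N_k$ has an
accumulation point in $A$.
\end{itemize}
This is a rewording of Orihuela's definition \cite{Or}. A Lindel\"of
$\Sigma$-space is a continuous image of a closed set $F\subset K\times M$,
with $K$ compact and $M$ separable metrizable. It is web-compact: take for
$\mathcal N$ the images of the non-empty sets $F\cap(K\times B)$, where $B$
runs through a countable base of $M$.

A space is \emph{$\om$-stable} if each of its continuous images that condenses
onto a second countable space has a countable network. About
$k_\sigma$-flavoured spaces we need only two facts from
\cite[Section 4]{R24}. They include all spaces of countable tightness, and the
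spaces in (R7) are $pf^{\#}$-spaces.

\subsection{Sequences of open sets}

Let $\cS(P)$ be the set of all sequences $s=(s(n))_{n\in\om}$ of non-empty
open subsets of a space $P$. The sequence $s$ \emph{converges} to $p$ if each
neighborhood of $p$ contains all but finitely many of its terms. Thus
$pf^{\#}$-spaces are $\ps$-spaces. A continuous image $A'$ of a $\ps$-space
$A$ is a $\ps$-space, since $C_p(A')$ embeds in $C_p(A)$.

The set of accumulation points of $s$ is
\[
\Ls s=\bigcap_{m}\cl{\bigcup_{n\ge m}s(n)}.
\]
The space $P$ is pseudocompact exactly when $\Ls s\neq\varnothing$ for all
$s\in\cS(P)$. Pseudocompact spaces are Baire, and their regular closed subsets
are pseudocompact.

Write $t\preceq s$ if, for each $m$, all but finitely many terms of $t$ lie in
$\bigcup_{n\ge m}s(n)$. This relation is reflexive and transitive, and it
implies $\Ls t\subset\Ls s$. If an open set $O$ meets $\Ls s$, let $s\wedge O$
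be the sequence of the non-empty sets among $s(n)\cap O$. Then
$s\wedge O\preceq s$ and $\Ls(s\wedge O)\subset\cl O$.

We use two standard facts about products.
\begin{itemize}
\item[(F1)] A subspace of a product of metrizable compact spaces that projects
onto every countable subproduct is dense and pseudocompact.
\item[(F2)] If $P$ is dense in $2^\Gamma$ and $\Gamma$ is uncountable, then no
$s\in\cS(P)$ converges. Indeed, all but countably many coordinates take both
values on every term of $s$.
\end{itemize}

\subsection{Topological games}

Our games have length $\om$ and two players, $\alpha$ and $\beta$. A game is
\emph{$\beta$-unfavorable} if $\beta$ has no winning strategy. We recall the
meaning of (R1), (R4) and (R2) for a space $Y$.

In a \emph{pointwise nearly $q_D$-space}, for each point $x_*$ there is a
dense set $D$ such that $\alpha$, naming neighborhoods of $x_*$ in which
$\beta$ picks points $x_n\in D$, can force $(x_n)$ to have an accumulation
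point. In a \emph{$\widetilde W$-space} \cite{DM}, for each point $x_*$ player
$\alpha$, naming non-empty open sets in which $\beta$ picks points $x_n$, can
force $x_*\in\cl{\{x_n:n\in\om\}}$.

Finally, $Y$ is \emph{$\sigma$-$\beta$-unfavorable} \cite{SR} if the following
game is $\beta$-unfavorable. Players $\beta$ and $\alpha$ alternately choose
non-empty open sets $V_0\supset U_0\supset V_1\supset\dots$, and with $U_n$
player $\alpha$ names a point $x_n\in Y$. Player $\alpha$ wins if
$\bigcap_nV_n$ meets $\cl{\{x_n:n\in\om\}}$.

\section{Oscillation of separately continuous functions}\label{s:sc}

We study a separately continuous function on the sets $\Ls s$. The limit
arguments are in the tradition of \cite{Gr,Na}. Accumulation points of
sequences of open sets serve a similar purpose in \cite{R22} and, for
separable spaces, in \cite{R26}.

\begin{proposition}\label{p:seq}
Let $P$ be a pseudocompact space.
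\begin{itemize}
\item[\rm(a)] If $s_0\succeq s_1\succeq\dots$ and an open set $O$ meets every
$\Ls s_k$, then there is $t\in\cS(P)$ with $t\preceq s_k$ for all $k$ and
$\Ls t\subset\cl O$. In particular, $\cl O$ meets $\bigcap_k\Ls s_k$.
\item[\rm(b)] If $f:P\to\R^m$ is continuous and $p\in\Ls s$, then there is
$t\preceq s$ such that $f$ equals $f(p)$ on $\Ls t$.
\item[\rm(c)] If $\Ls s=\{p\}$, then $s$ converges to $p$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $t(n)$ be a term of $s_n\wedge O$ that lies in
$\bigcup_{j\ge n}s_k(j)$ for all $k\le n$.

(b) Choose $n_0<n_1<\dots$ so that the sets
$t(k)=\{q\in s(n_k):|f(q)-f(p)|<2^{-k}\}$ are non-empty.

(c) Let $N$ be a closed neighborhood of $p$. If infinitely many of the sets
$s(n)\setminus N$ were non-empty, they would accumulate at a point of $\Ls s$
other than $p$.
\end{proof}

\begin{proposition}\label{p:web}
Let $A$ be web-compact, $P$ pseudocompact, and $\Phi:A\times P\to\R$
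separately continuous. For each $s\in\cS(P)$ there is $t\preceq s$ such that
every function $\Phi(a,\cdot)$, $a\in A$, is constant on $\Ls t$.
Consequently, $A$ is a $\ps$-space.
\end{proposition}

\begin{proof}
Replacing $\Phi$ by $\arctan\Phi$, assume that $\Phi$ is bounded. Write
$a(p)=\Phi(a,p)$. For $N\in\mathcal N$ and $u\in\cS(P)$ put
\[
d(N,u)=\sup\{|a(p)-a(q)|:a\in N,\ p,q\in\Ls u\}.
\]
Let $(N^k)$ list each member of $\mathcal N$ infinitely often. Choose
$s=s_0\succeq s_1\succeq\dots$ with
$d(N^k,s_{k+1})<\inf_{u\preceq s_k}d(N^k,u)+2^{-k}$. By
Proposition~\ref{p:seq}(a) this chain has a lower bound $t$. Since $d$ is
monotone in its second argument,
\begin{equation}\label{eq:stable}
d(N,u)=d(N,t)\quad\text{for all }N\in\mathcal N\text{ and }u\preceq t.
\end{equation}

The points $a\in A$ that are constant on $\Ls t$ form a closed set. Suppose it
is not all of $A$. Then some point outside it satisfies (W), with sets $N_k$.
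By \eqref{eq:stable} there is $\ep>0$ such that $d(N_k,u)>2\ep$ for all $k$
and all $u\preceq t$.

Put $t_0=t$. Given $t_k$, pick $p_k\in\Ls t_k$. Partition $N_k$ into finitely
many classes so that members of one class differ by less than $2^{-k}$ at each
of $p_0,\dots,p_k$. Choose a representative of each class. By
Proposition~\ref{p:seq}(b), all representatives are constant on $\Ls u$ for
some $u\preceq t_k$. Some $a_k\in N_k$ has oscillation greater than $2\ep$ on
$\Ls u$. If $b_k$ represents its class, then $|a_k(q)-b_k(q)|>\ep$ for some
$q\in\Ls u$. Using Proposition~\ref{p:seq}(b) again, take $t_{k+1}\preceq u$
such that $a_k$ and $b_k$ have constant values $\lambda_k$ and $\nu_k$ on
$\Ls t_{k+1}$, with $|\lambda_k-\nu_k|>\ep$.

Choose an infinite $I\subset\om$ along which $(\lambda_k)$, $(\nu_k)$ and all
the sequences $(a_k(p_j))_k$, $j\in\om$, converge. The sets $N_k$ decrease, so
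by (W) the sequences $(a_k)_{k\in I}$ and $(b_k)_{k\in I}$ have accumulation
points $a_*$ and $b_*$. Then $a_*(p_j)=b_*(p_j)$ for all $j$, whereas
$|a_*-b_*|\ge\ep$ on $\bigcap_k\Ls t_k$. This contradicts
Proposition~\ref{p:seq}(a) for $O=\{p:|a_*(p)-b_*(p)|<\ep/2\}$.

For the last assertion, let $P\subset C_p(A)$ be pseudocompact and let $\Phi$
be the evaluation. Then $\Ls t$ is a single point, and
Proposition~\ref{p:seq}(c) applies.
\end{proof}

A real function $f$ is \emph{quasi-continuous} at a point $z$ if, for each
$\ep>0$, every neighborhood of $z$ contains a non-empty open set on which
$|f-f(z)|<\ep$. We use the following part of \cite[Theorem 1]{R22}.
\begin{itemize}
\item[(Q)] Let $X$ and $Y$ be pseudocompact and $\Phi:X\times Y\to\R$
separately continuous. Then $\{\Phi(\cdot,y):y\in Y\}$ is precompact in
$C_p(X)$ if and only if $\Phi$ is quasi-continuous at every point.
\end{itemize}

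\begin{proposition}\label{p:wild}
Let $X$ be pseudocompact and not $\mpc$-complete. Then there are a non-empty
open $U\subset X$, a pseudocompact space $P$ and a separately continuous
$\Phi:X\times P\to\R$ such that both $\{\Phi<0\}$ and $\{\Phi>1\}$ are dense
in $U\times P$.
\end{proposition}

\begin{proof}
Take a pseudocompact $Y\subset C_p(X)$ that is not precompact. By (Q), the
evaluation fails to be quasi-continuous at some $(x_*,y_*)$. Hence, for a
suitable $c>0$ and $\Psi(x,y)=c\,|y(x)-y_*(x_*)|$, the set $\{\Psi>4\}$ is
dense in an open rectangle $U_0\times V\ni(x_*,y_*)$. We may assume that
$\Psi(\cdot,y_*)<1$ on $U_0$. If $\{\Psi<3\}$ is dense in a non-empty open
subrectangle $U\times V'$, then $P=\cl{V'}$ and $\Phi=\Psi-3$ are as required.

Otherwise every non-empty open subrectangle contains another on which
$\Psi\ge3$. Given $U_n$, pick $x_n\in U_n$ and non-empty open sets $U_{n+1}$,
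$V_n$ such that
\[
\cl{U_{n+1}}\subset U_n,\qquad
V_n\subset\{y\in V:\Psi(x_k,y)<1\text{ for }k\le n\},\qquad
\Psi\ge3\text{ on }U_{n+1}\times V_n.
\]
This is possible because the set in braces is open and contains $y_*$. Let $y$
be an accumulation point of $(V_n)$. Then $\Psi(x_n,y)\le1$ for all $n$, so
the open sets $\{x'\in U_n:\Psi(x',y)<2\}$ are non-empty. They accumulate at a
point $x\in\bigcap_nU_n$, and $\Psi(x,y)\le2$. But $\Psi(x,\cdot)\ge3$ on
every $V_n$, so $\Psi(x,y)\ge3$, a contradiction.
\end{proof}

For $X,U,P,\Phi$ as in Proposition~\ref{p:wild}, a non-empty open $O\subset P$
and $s\in\cS(P)$, put
\begin{align*}
H(O)&=\{x\in U:\Phi(x,p)<0\text{ and }\Phi(x,q)>1\text{ for some }p,q\in O\},\\
G(s)&=\{x\in U:\Phi(x,p)<\tfrac13\text{ and }\Phi(x,q)>\tfrac23
\text{ for some }p,q\in\Ls s\}.
\end{align*}

\begin{proposition}\label{p:split}
The sets $H(O)$ and $G(s)$ are open and dense in $U$, and
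$\bigcap_nH(s(n))\subset G(s)$.
\end{proposition}

\begin{proof}
Both sets are open by separate continuity, and $H(O)$ is the intersection of
two dense open subsets of $U$. Let $x\in\bigcap_nH(s(n))$. The non-empty open
sets $\{p\in s(n):\Phi(x,p)<0\}$ accumulate at a point of $\Ls s$ where
$\Phi(x,\cdot)\le0$. Similarly, $\Phi(x,\cdot)\ge1$ somewhere on $\Ls s$. So
$x\in G(s)$. Since $U$ is a Baire space, $G(s)$ is dense in $U$.
\end{proof}

\section{$\mpc$-pseudocompact spaces}\label{s:mpc}

Let $U$ be a non-empty open subset of $X$, let $D$ be a dense subset of $U$,
and let $A\subset X$. The game $\Gamma_1(U,D,A)$ is played as follows.
\begin{quote}
\textbf{Step $n$.} Player $\alpha$ names a non-empty open $W_n\subset U$, and
$\beta$ picks $x_n\in W_n\cap D$.
\end{quote}
Player $\alpha$ wins if $(x_n)$ has an accumulation point in $X$, or if
$\{x_n:n\in\om\}$ and $A$ are not functionally separated. The first
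alternative comes from Tkachuk's closed discrete selection game \cite{Tk}. The
second extends the game of \cite{DM} from points to subspaces.

In the game $\Gamma_2(U)$ we put $U_{-1}=U$.
\begin{quote}
\textbf{Step $n$.} Player $\beta$ names a non-empty open $V_n\subset U_{n-1}$,
and $\alpha$ replies with a non-empty open $U_n\subset V_n$ and a web-compact
subspace $A_n\subset X$.
\end{quote}
Player $\alpha$ wins if $\bigcap_nV_n$ meets $\cl{\bigcup_nA_n}$. The idea of
letting $\alpha$ play subspaces in place of points is due to Debs \cite{De}.

\begin{theorem}\label{t:game}
Let $X$ be a pseudocompact space in which every non-empty open set $U$
satisfies one of the following conditions:
\begin{enumerate}
\item $\Gamma_1(U,D,A)$ is $\beta$-unfavorable for some dense $D\subset U$ and
some $\ps$-subspace $A\subset X$;
\item $\Gamma_2(U)$ is $\beta$-unfavorable.
\end{enumerate}
Then $X$ is $\mpc$-pseudocompact.
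\end{theorem}

\begin{proof}
Suppose not, and take $U,P,\Phi$ from Proposition~\ref{p:wild}. We give
winning strategies for $\beta$ in both games.

(1) Fix $D$ and $A$. Define $\varphi:P\to C_p(A)$ by
$\varphi(p)=\Phi(\cdot,p)|_A$. The pseudocompact space $\varphi(P)$ has a
convergent sequence of non-empty open sets. Their preimages form a sequence
$s_\varnothing\in\cS(P)$ such that $\varphi$ is constant on
$\Ls s_\varnothing$.

Before step $n$, sequences $s_\sigma$ are defined for all $\sigma\in2^n$. By
Proposition~\ref{p:split}, $\beta$ can pick
\[
x_n\in W_n\cap D\cap\bigcap_{\sigma\in2^n}G(s_\sigma).
\]
Then put
\[
s_{\sigma0}=s_\sigma\wedge\{\Phi(x_n,\cdot)<\tfrac13\},\qquad
s_{\sigma1}=s_\sigma\wedge\{\Phi(x_n,\cdot)>\tfrac23\}.
\]
For $\tau\in2^\om$, the set $C_\tau=\bigcap_n\Ls s_{\tau|n}$ is non-empty by
Proposition~\ref{p:seq}(a). On $C_\tau$ we have $\Phi(x_n,\cdot)\le\frac13$ if
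$\tau(n)=0$, and $\Phi(x_n,\cdot)\ge\frac23$ if $\tau(n)=1$.

Take $p\in C_{00\dots}$ and $q\in C_{11\dots}$. The continuous function
$\Phi(\cdot,q)-\Phi(\cdot,p)$ vanishes on $A$ and is at least $\frac13$ at
each $x_n$. So $A$ and $\{x_n:n\in\om\}$ are functionally separated.

Suppose that $(x_n)$ accumulates at $x$. If $\tau$ consists of $n$ zeros
followed by ones, then $\Phi(x,\cdot)\ge\frac23$ on
$C_\tau\subset\Ls s_{0^n}$. Hence $O=\{\Phi(x,\cdot)>\frac12\}$ meets every
$\Ls s_{0^n}$. By Proposition~\ref{p:seq}(a), $\cl O$ meets $C_{00\dots}$.
This is impossible, because $\Phi(x,\cdot)\le\frac13$ on $C_{00\dots}$. Thus
$\beta$ wins.

(2) Player $\beta$ builds a chain $s_0\succeq s_1\succeq\dots$ in $\cS(P)$,
with $s_0$ arbitrary. At step $n$, take a term $t(n)$ of $s_n$ that lies in
$\bigcup_{j\ge n}s_k(j)$ for all $k\le n$, and play
$V_n=U_{n-1}\cap H(t(n))$. When $\alpha$ has replied, use
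Proposition~\ref{p:web} to find $s_{n+1}\preceq s_n$ such that $\Phi(a,\cdot)$
is constant on $\Ls s_{n+1}$ for each $a\in A_n$.

Then $t\preceq s_k$ for all $k$. Hence $\Phi(x,\cdot)$ is constant on $\Ls t$
for every $x\in\cl{\bigcup_nA_n}$. On the other hand,
$\bigcap_nV_n\subset G(t)$ by Proposition~\ref{p:split}. Thus $\beta$ wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In $\Gamma_1(U,U,A)$, let $\alpha$ enumerate $\cB$. Every closed neighborhood
of $\cl A$ then contains some $x_n$, so $\{x_n:n\in\om\}$ is not functionally
separated from $A$. Hence Theorem~\ref{t:game} applies. The last assertion is
in Proposition~\ref{p:web}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gd}]
Let $G\subset U\cap\cl A$ be a non-empty $G_\delta$-set, with $A$ web-compact.
Choose non-empty open sets $W_n\subset U$ with $\cl{W_{n+1}}\subset W_n$ and
$\bigcap_nW_n\subset G$. If a closed neighborhood $N$ of $\cl A$ contained no
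$W_n$, the sets $W_n\setminus N$ would accumulate at a point of $G$ outside
the interior of $N$. So Theorem~\ref{t:main} applies with
$\cB=\{W_n:n\in\om\}$.
\end{proof}

Let us check that Theorem~\ref{t:game} contains (R1), (R4) and (R2). Let $Y$
be the dense subspace, and take $x_*\in U\cap Y$ and $A=\{x_*\}$. In cases
(R1) and (R4), $\alpha$ wins $\Gamma_1$ by following the winning strategy in
$Y$, extending its moves to open subsets of $X$ and intersecting them with
$U$. In case (R4), a move that misses $U$ is answered by an arbitrary point
and is not played in $\Gamma_1$; such points do not affect whether $x_*$ lies
in the closure. In case (R2), the traces on $Y$ of a winning strategy for
$\beta$ in $\Gamma_2(U)$ would win the game of \cite{SR} on $Y$.

A $\mpc$-pseudocompact semitopological group is a topological group
\cite[Theorem 3 and Corollary 3]{R22}. By homogeneity, Corollary~\ref{c:gd}
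gives the following.

\begin{corollary}
A pseudocompact semitopological group is a topological group if the closure of
one of its web-compact subspaces contains a non-empty $G_\delta$-set.
\end{corollary}

\section{Necessity of the $\ps$-property}\label{s:conv}

We start with a form of the recursion behind Shakhmatov's example \cite{Sh}.

\begin{proposition}\label{p:matrix}
Let $|S|=\cc$, and let $\mathcal C$ be a family of at most $\cc$ subsets of
$S$, each of cardinality $\cc$. There is $g:S\to2^{\cc}$ such that
\begin{itemize}
\item[\rm(a)] $g(C)$ projects onto $2^J$ for every $C\in\mathcal C$ and every
countable $J\subset\cc$;
\item[\rm(b)] for every countable $T\subset S$ and every $\ep\in2^T$ there are
uncountably many $\xi<\cc$ with $g(p)(\xi)=\ep(p)$ for all $p\in T$.
\end{itemize}
\end{proposition}

\begin{proof}
We fill in a matrix with rows indexed by $S$ and columns indexed by $\cc$.
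List in order type $\cc$ all triples $(C,J,e)$ with $e\in2^J$ and all pairs
$(T,\ep)$, each pair $\cc$ times. At every stage fewer than $\cc$ rows and
columns contain an entry. For a triple, write $e$ in an empty row belonging to
$C$. For a pair, write $\ep$ in an empty column. At the end put $0$ in all
remaining places.
\end{proof}

\begin{proposition}\label{p:refine}
Let $P$ be a pseudocompact space of weight at most $\cc$ in which no
$s\in\cS(P)$ converges. Let $E$ be $2$ or $[0,1]$, and let $D\subset C_p(P,E)$
be dense in $E^P$. Then a continuous image of $D$ is dense in a pseudocompact
space that is not $\mpc$-complete.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:seq}(c), every set $\Ls s$ has at least two points. So
it meets two open sets $O_0,O_1$ with disjoint closures, and
$\Ls(s\wedge O_0)$, $\Ls(s\wedge O_1)$ are disjoint. Iterating along a binary
tree and using Proposition~\ref{p:seq}(a), we get $|\Ls s|\ge\cc$.

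Fix a base $\mathcal O$ of $P$ consisting of at most $\cc$ non-empty sets. For
each $s\in\mathcal O^\om$ choose $C_s\subset\Ls s$ of cardinality $\cc$. Apply
Proposition~\ref{p:matrix} to these sets and their union $S$. Let
$Q\subset P\times2^{\cc}$ be the graph of $g$. Property (a) for constant
sequences $s$ shows that $Q$ is dense in $P\times2^{\cc}$. In particular, $Q$
has no isolated points.

We check that $Q$ is pseudocompact. Consider sets $O_n\times B_n$, where
$O_n\in\mathcal O$ and $B_n$ is a non-empty basic open subset of $2^{\cc}$.
All the $B_n$ depend on a countable set $J$ of coordinates. Pick $e_n\in B_n$.
Passing to a subsequence, assume that $e_n|J$ converges to some $e\in2^J$. For
$s=(O_n)$ there is $p\in C_s$ with $g(p)|J=e$. Each neighborhood of $p$ meets
infinitely many $O_n$, and each neighborhood of $g(p)$ meets all but finitely
many $B_n$. Since $Q$ is dense, the sets $Q\cap(O_n\times B_n)$ accumulate at
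$(p,g(p))$.

By (b), every $2$-valued function on a countable subset of $Q$ extends to a
continuous $2$-valued function on $Q$. Using binary expansions, we get the
same for $[0,1]$-valued functions. By (F1), $X=C_p(Q,E)$ is pseudocompact and
dense in $E^Q$. Non-empty open subsets of $Q$ are infinite, so the evaluation
$X\times Q\to\R$ takes both values $0$ and $1$ on every non-empty open
rectangle. It is therefore not quasi-continuous. By (Q), $X$ is not
$\mpc$-complete.

Finally, the projection $\pi:Q\to P$ is continuous and injective. Hence
$f\mapsto f\circ\pi$ maps $D$ continuously onto a dense subspace of $X$.
\end{proof}

\begin{proposition}\label{p:powers}
Suppose that $|Z|\le\cc$ and $Z$ is not a $\ps$-space. Then a continuous image
of $\bigoplus_{n\ge1}Z^n$ is dense in a pseudocompact space that is not
$\mpc$-complete.
\end{proposition}

\begin{proof}
Take a pseudocompact $P\subset C_p(Z)$ in which no $s\in\cS(P)$ converges. Its
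weight is at most $\cc$. List all rational polynomials in $u_1,u_2,\dots$ as
$(h_n)_{n\ge1}$, so that $h_n$ involves only $u_1,\dots,u_n$. Let
$\theta:\R\to[0,1]$ be a retraction. Sending $(z_1,\dots,z_n)$ to the function
\[
p\mapsto\theta\bigl(h_n(p(z_1),\dots,p(z_n))\bigr)
\]
defines a continuous map $\bigoplus_nZ^n\to C_p(P,[0,1])$. The points of $Z$
separate the points of $P$, so by polynomial interpolation the image is dense
in $[0,1]^P$. Apply Proposition~\ref{p:refine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Proposition~\ref{p:powers} gives $(1)\Rightarrow(2)$. Continuous images of
$\ps$-spaces are $\ps$-spaces, so Theorem~\ref{t:main} gives
$(2)\Rightarrow(1)$.
\end{proof}

\section{Examples}\label{s:ex}

The first example separates Corollary~\ref{c:gd} from the earlier conditions.
The other four prove Theorem~\ref{t:neg}.

\begin{example}\label{e:new}
\emph{A space as in Corollary~\ref{c:gd} in which all Lindel\"of subspaces are
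nowhere dense, and no dense subspace satisfies any of {\rm(R1)}, {\rm(R2)},
{\rm(R4)--(R7)}.}

Take $g$ from Proposition~\ref{p:matrix} for $S=\cc$ and $\mathcal C=\{S\}$.
For $n\in\om$, let $K_n$ consist of the points of $2^{\cc}$ that differ from
$g(n)$ in at most $n$ coordinates. For $p\in S\setminus\om$ put
$K_p=\{g(p)\}$. These sets are compact and nowhere dense, and by (b) they are
pairwise disjoint. Their union $X_1$ is pseudocompact by (F1), and
$\bigcup_{n\in\om}K_n$ is a dense $\sigma$-compact subspace of $X_1$.

Let $x\in K_p$, and let $R\subset X_1\setminus K_p$ be countable. Outside a
countable set of coordinates, each point of $R\cup\{x\}$ agrees with the
center $g(q)$ of its set $K_q$. By (b), some coordinate equals $1$ at $x$ and
$0$ on $R$. So $x\notin\cl R$.

Let $M=\om_1\cup\mathcal A$ be the Mr\'owka space of a maximal almost disjoint
family $\mathcal A$ of countably infinite subsets of the discrete set $\om_1$.
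The space $M^\om$ is first countable. It is pseudocompact, since every
sequence in its dense subset $\om_1^\om$ has a convergent subsequence. Hence
$X=X_1\times M^\om$ is pseudocompact \cite[3.10.26]{En}. The $G_\delta$-sets
$X_1\times\{m\}$ cover $X$ and have dense $\sigma$-compact subspaces, so
Corollary~\ref{c:gd} applies.

If $Y\subset X$ is somewhere dense, then its projection $Y'$ to some factor
$M$ contains $\om_1$. Either $Y'\cap\mathcal A$ is uncountable, or
$\om_1\setminus\bigcup(Y'\cap\mathcal A)$ is. Both sets are closed and
discrete in $Y'$. Continuous images preserve countable extent, so $Y$ has
uncountable extent. Thus $Y$ is not Lindel\"of and satisfies neither (R6) nor
(R7).

Now let $Y$ be dense. The closed nowhere dense sets $F_p=K_p\times M^\om$
partition $X$, and the closure of a countable set meets only those $F_p$ that
the set itself meets. In the games for (R1) and (R4), $\beta$ wins by picking
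points from pairwise different sets $F_p$, none containing $x_*$. This also
excludes (R5), which implies (R4). In the game for (R2), $\beta$ wins by
making $V_{n+1}$ miss the set $F_p$ that contains $x_n$.
\end{example}

\begin{example}\label{e:L}
\emph{A counterexample with a dense $\om$-stable subspace whose finite powers
are Lindel\"of.}

Let $L=\om_1\cup\{\infty\}$, where the points of $\om_1$ are isolated and the
neighborhoods of $\infty$ are co-countable. The set
$\{f\in C_p(L,2):f(\infty)=0\}$ is a copy of the set of countably supported
points of $2^{\om_1}$. By (F1) and (F2), $L$ is not a $\ps$-space. By
Proposition~\ref{p:powers}, a continuous image $Y$ of $Z=\bigoplus_nL^n$ is
dense in a pseudocompact space that is not $\mpc$-complete.

All finite powers of $Z$, and hence of $Y$, are Lindel\"of. The
$G_\delta$-subsets of $Z$ are open, so every continuous image of $Z$ whose
points are $G_\delta$-sets is countable. Hence $Y$ is $\om$-stable. In
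particular, `$k_\sigma$-flavoured' cannot be omitted from any part of (R7).
\end{example}

\begin{example}\label{e:hL}
\emph{A counterexample with a dense hereditarily Lindel\"of subspace.}

We modify Moore's L-space. By \cite[Theorem 5.3]{Mo}, there is
$c:[\om_1]^2\to2$ with the following property. Let $\mathcal A$ be an
uncountable family of pairwise disjoint $k$-element subsets of $\om_1$, let
$B\subset\om_1$ be uncountable, and let $\chi\in2^k$. Then there are
$a=\{a(0)<\dots<a(k-1)\}\in\mathcal A$ and $\beta\in B$ such that
$\max a<\beta$ and $c(a(i),\beta)=\chi(i)$ for all $i<k$.

Let $r:\om_1\to\om_1$ take each value uncountably often. Define
$u_\alpha:\om_1\to2$ as follows. For $\beta>\alpha$ put
$u_\alpha(\beta)=c(\alpha,\beta)$. For $\beta\le\alpha$ put
$u_\alpha(\beta)=1$ exactly when $\beta=r(\alpha)$. Let $M$ be $\om_1$ with
the topology generated by the functions $u_\alpha$. If $T$ is countable,
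$r(\alpha)=\beta$ and $\alpha>\sup(T\cup\{\beta\})$, then $u_\alpha$ separates
$\beta$ from $T\setminus\{\beta\}$. So $M$ is a zero-dimensional Tychonoff
space whose countable subsets are closed and discrete.

Suppose that $M$ is not hereditarily Lindel\"of. Then there are points
$\beta_\xi$ and finite sets $F_\xi\ni\beta_\xi$, $\xi<\om_1$, such that for
$\xi<\eta$ some $u_\alpha$ with $\alpha\in F_\xi$ separates $\beta_\xi$ from
$\beta_\eta$. We may assume that the $\beta_\xi$ increase, and that the
$F_\xi$ have the same size and form a $\Delta$-system whose root $F$ contains
no $\beta_\xi$. Put $a_\xi=F_\xi\setminus F$. We may also assume that the
values $u_\alpha(\beta_\xi)$, $\alpha\in F$, and
$\chi(i)=u_{a_\xi(i)}(\beta_\xi)$ do not depend on $\xi$. The property of $c$
gives $\xi$ and $\eta$ with $\max a_\xi<\beta_\eta$ and
$u_\alpha(\beta_\eta)=u_\alpha(\beta_\xi)$ for all $\alpha\in F_\xi$. Since
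$\beta_\xi\in a_\xi$, we have $\xi<\eta$, a contradiction.

Being uncountable and Lindel\"of, $M$ has a non-isolated point $m$. The space
$Z=(M\setminus\{m\})\times\om$ is hereditarily Lindel\"of. Let
$(\ep_\xi)_{\xi<\cc}$ list all $2$-valued functions on countable subsets of
$Z$, and let $(I_\xi)_{\xi<\cc}$ be an independent family of subsets of $\om$.
In the zero-dimensional Lindel\"of space $M\times\om$, countable sets are
closed, and disjoint closed sets are separated by clopen sets. So $\ep_\xi$
extends to a continuous $p_\xi:M\times\om\to2$ with $p_\xi(m,n)=1$ exactly for
$n\in I_\xi$.

By (F1) and (F2), $P=\{p_\xi|_Z:\xi<\cc\}\subset2^Z$ satisfies the assumptions
of Proposition~\ref{p:refine}. Finitely many $p_\xi$ take any prescribed
values at some point $(m,n)$, and hence at a nearby point of $Z$. So the image
of the evaluation map $Z\to C_p(P,2)$ is dense in $2^P$, and
Proposition~\ref{p:refine} gives the required space.
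\end{example}

\begin{example}\label{e:diamond}
\emph{Under $\diamondsuit$, a counterexample with a dense continuous image of
a space of countable tightness whose finite powers are hereditarily
Lindel\"of.}

It suffices to find a compact $K\subset2^{\om_1}$ with hereditarily separable
finite powers in which no $s\in\cS(K)$ converges. Indeed, $D=C_p(K,[0,1])$
then has countable tightness by the Arhangel'skii--Pytkeev theorem. Its finite
powers are hereditarily Lindel\"of by the Zenor--Velichko theorem; for both
theorems see \cite[Chapter II]{Ar}. Proposition~\ref{p:refine} applies to $K$
and $D$. Compact spaces of this kind originate with Fedorchuk \cite{Fe} and
Ivanov \cite{Iv}. We include a construction for completeness and claim no
novelty for it.

We build closed sets $K_\beta\subset2^\beta$, $\om\le\beta\le\om_1$, without
isolated points, each projecting onto the earlier ones. We start from
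$K_\om=2^\om$, take inverse limits at limit stages, and put $K=K_{\om_1}$.
By CH, list all sequences of clopen subsets of $2^{\om_1}$ as
$(s_\beta)_{\beta<\om_1}$, each uncountably often. By $\diamondsuit$, fix
integers $n_\alpha\ge1$ and points $a^\alpha_\xi\in(2^\alpha)^{n_\alpha}$,
$\xi<\alpha$, with the following property. For every $n$ and every family
$(a_\xi)_{\xi<\om_1}$ in $(2^{\om_1})^n$, stationarily many $\alpha$ satisfy
$n_\alpha=n$ and $a^\alpha_\xi=a_\xi|\alpha$ for all $\xi<\alpha$.

Call an infinite $\alpha<\om_1$ \emph{active} if the entries
$a^\alpha_\xi(i)$, for $\xi<\alpha$ and $i<n_\alpha$, are pairwise distinct
points of $K_\alpha$. In that case let $F_\alpha$ be the set of limit points
of $\{a^\alpha_\xi:\xi<\alpha\}$ in $K_\alpha^{n_\alpha}$. We maintain the
condition
\begin{itemize}
\item[$(*)$] if $\alpha\le\beta$ is active, then every open subset of
$K_\beta^{n_\alpha}$ that meets the preimage of $F_\alpha$ contains the whole
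preimage of $a^\alpha_\xi$ for infinitely many $\xi$.
\end{itemize}
It is trivial for $\alpha=\beta$, and it is preserved at limit stages.

Let $K_\beta$ be given. If $s_\beta$ depends only on coordinates below $\beta$
and its traces on $K_\beta$ are non-empty and converge, call these traces
$O_k$ and their limit $x$. Otherwise let $(O_k)$ be a decreasing clopen base
at any point $x\in K_\beta$. A \emph{task} is a tuple $(\alpha,J,\ep,W)$ in
which $\alpha\le\beta$ is active, $J\subset n_\alpha$, $\ep\in2^J$, and $W$ is
a clopen subset of $K_\beta^{n_\alpha}$ containing a point $y$ over $F_\alpha$
with $y(i)=x$ for $i\in J$. List the countably many tasks, if there are any,
each infinitely often.

We construct a clopen base $K_\beta=N_0\supset N_1\supset\dots$ at $x$ and a
continuous $h:K_\beta\setminus\{x\}\to2$. Let $(\alpha,J,\ep,W)$ be the $j$th
task. By $(*)$ there is $\xi$, not used at earlier steps, such that no entry
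of $a^\alpha_\xi$ equals $x|\alpha$ and the preimage of $a^\alpha_\xi$ lies in
$\{y\in W:y(i)\in N_j\text{ for }i\in J\}$. The preimages $E_i$ of
$a^\alpha_\xi(i)$, $i\in J$, are disjoint compact subsets of
$N_j\setminus\{x\}$. Choose $k\ge j$ and two points of $O_k\cap N_j$ outside
$\{x\}\cup\bigcup_iE_i$. Take a small $N_{j+1}$ missing these two points and
the sets $E_i$. Define $h$ continuously on $N_j\setminus N_{j+1}$ so that it
equals $\ep(i)$ on $E_i$ and takes different values at the two points.

Let $K_{\beta+1}$ be the graph of $h$ together with $\{x\}\times2$. It is
closed and has no isolated points. To check $(*)$, take
$y\in K_{\beta+1}^{n_\alpha}$ over $F_\alpha$. Put $J=\{i:y(i)|\beta=x\}$ and
$\ep(i)=y(i)(\beta)$ for $i\in J$. Every neighborhood of $y$ contains a set
\[
\{z:z|\beta\in W,\ z(i)(\beta)=\ep(i)\text{ for }i\in J\},
\]
where $(\alpha,J,\ep,W)$ is a task. By construction this set contains the
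preimages of infinitely many $a^\alpha_\xi$.

Suppose that some $s\in\cS(K)$ converges. Shrinking its terms, assume that it
is the trace of some $s_\beta$ depending only on coordinates below $\beta$.
Its projection to $K_\beta$ converges. So the coordinate $\beta$ takes both
values on infinitely many terms of $s$, a contradiction.

Suppose that $n$ is least such that $K^n$ is not hereditarily separable. Take
$(a_\xi)_{\xi<\om_1}$ in $K^n$ with $a_\eta\notin\cl{\{a_\xi:\xi<\eta\}}$ for
all $\eta$. Every copy of $K^{n-1}$ contains only countably many $a_\xi$, so
we may assume that all the entries $a_\xi(i)$ are distinct. For a club of
$\alpha$, the entries of the points $a_\xi|\alpha$, $\xi<\alpha$, are
distinct, and every clopen set that depends on coordinates below $\alpha$ and
contains $a_\alpha$ also contains $a_\xi$ for infinitely many $\xi<\alpha$.
Take such an $\alpha$ at which the family is guessed. Then $\alpha$ is active
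and $a_\alpha|\alpha\in F_\alpha$. By $(*)$,
$a_\alpha\in\cl{\{a_\xi:\xi<\alpha\}}$, a contradiction.
\end{example}

\begin{example}\label{e:b}
\emph{A pseudocompact space with a dense $\sigma$-compact subspace that is not
$\mb$-complete.}

We use a measure to find points far from all countable sets, an idea that goes
back to \cite{FG}. Let $K=2^{\cc^+}$, with the product measure $m$, and let
$Y=\om\times K$. For $E\subset Y$, let $E_n\subset K$ be its $n$th section.
Consider any family $v=(V_n)_{n\in I}$ of non-empty clopen subsets of $K$,
where $I\subset\om$ is infinite. The clopen sets $E\subset Y$ with
\[
\lim_{n\in I}\frac{m(V_n\setminus E_n)}{m(V_n)}=0
\]
form a filter base $\mathcal F_v$. Pick $r_v\in\beta Y$ in the closure of all
its members. Then $r_v\notin Y$, and the sets $\{n\}\times V_n$ accumulate at
$r_v$.

Let $X\subset\beta Y$ consist of $Y$ and all the points $r_v$. Given a
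sequence of non-empty open subsets of $X$, either infinitely many terms meet
one compact set $\{n\}\times K$, or the sequence accumulates at some $r_v$. So
$X$ is pseudocompact.

We claim that on every countable $T\subset X$ the characteristic function
$\chi_Y$ agrees with a continuous function on $X$. Let $T_0$ be the projection
of $T\cap Y$ to $K$. Since $\cc^+>2^{|T_0|}$, there is an infinite set of
coordinates on which each point of $T_0$ is constant. Hence $T_0$ lies in
clopen sets of arbitrarily small measure. Let
$T\setminus Y\subset\{r_{v_k}:k\in\om\}$, where $v_k=(V^k_n)_{n\in I_k}$.
Choose a clopen $N\subset Y$ such that $N_n\supset T_0$ for all $n$, and
$m(N_n)\le2^{-n}m(V^k_n)$ whenever $k\le n$ and $n\in I_k$. Then
$Y\setminus N\in\mathcal F_{v_k}$ for all $k$. So the continuous extension of
$\chi_N$ to $X$ agrees with $\chi_Y$ on $T$.

The characteristic functions $f_n$ of $\{0,\dots,n\}\times K$ are continuous
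on $X$ and converge pointwise to the discontinuous function $\chi_Y$. Thus
$B=\{f_n:n\in\om\}$ is not precompact in $C_p(X)$.

Let $\varphi:C_p(X)\to\R$ be continuous. By the factorization theorem for
dense subspaces of products of separable metrizable spaces \cite{Ar}, we have
$\varphi(f)=\psi(f|_T)$ for a countable $T\subset X$ and a continuous function
$\psi$ on $\{f|_T:f\in C_p(X)\}$. By the claim, $(f_n|_T)$ converges in the
domain of $\psi$. Hence $(\varphi(f_n))$ converges, and $B$ is bounded.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ai} L.~P. Aiken, \emph{Star-covering properties: generalized
$\Psi$-spaces, countability conditions, reflection}, arXiv:1103.5716.

\bibitem{Ar} A.~V. Arhangel'skii, \emph{Topological Function Spaces}, Kluwer,
Dordrecht, 1992.

\bibitem{De} G.~Debs, \emph{Points de continuit\'e d'une fonction
s\'epar\'ement continue}, Proc. Amer. Math. Soc. 97 (1986), 167--176.

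\bibitem{DM} M.~Dole\v zal and W.~B. Moors, \emph{On a certain generalization
of $W$-spaces}, Topology Appl. 231 (2017), 1--9.

\bibitem{Eb} W.~F. Eberlein, \emph{Weak compactness in Banach spaces, I},
Proc. Nat. Acad. Sci. USA 33 (1947), 51--53.

\bibitem{En} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{Fe} V.~V. Fedorchuk, \emph{Fully closed mappings and the consistency
of some theorems of general topology with the axioms of set theory}, Mat. Sb.
99 (1976), 3--33.

\bibitem{FG} N.~J. Fine and L.~Gillman, \emph{Remote points in $\beta R$},
Proc. Amer. Math. Soc. 13 (1962), 29--36.

\bibitem{Gr} A.~Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces
fonctionnels g\'en\'eraux}, Amer. J. Math. 74 (1952), 168--186.

\bibitem{Iv} A.~V. Ivanov, \emph{On bicompacta all finite powers of which are
hereditarily separable}, Dokl. Akad. Nauk SSSR 243 (1978), 1109--1112.

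\bibitem{Mo} J.~T. Moore, \emph{A solution to the L space problem}, J. Amer.
Math. Soc. 19 (2006), 717--736.

\bibitem{Na} I.~Namioka, \emph{Separate continuity and joint continuity},
Pacific J. Math. 51 (1974), 515--531.

\bibitem{Or} J.~Orihuela, \emph{Pointwise compactness in spaces of continuous
functions}, J. London Math. Soc. (2) 36 (1987), 143--152.

\bibitem{R22} E.~Reznichenko, \emph{Extension of mappings from the product of
pseudocompact spaces}, Topology Appl. 322 (2022); arXiv:2210.10923.

\bibitem{R24} E.~Reznichenko, \emph{Grothendieck's theorem on the
precompactness of subsets functional spaces over pseudocompact spaces},
arXiv:2401.11292.

\bibitem{R26} E.~Reznichenko, \emph{Separately continuous maps into regular
spaces and continuity of operations in separable semitopological groups},
arXiv:2611.04891.

\bibitem{SR} J.~Saint-Raymond, \emph{Jeux topologiques et espaces de Namioka},
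Proc. Amer. Math. Soc. 87 (1983), 499--504.

\bibitem{Sh} D.~B. Shakhmatov, \emph{A pseudocompact Tychonoff space all
countable subsets of which are closed and $C^*$-embedded}, Topology Appl. 22
(1986), 139--144.

\bibitem{Tk} V.~V. Tkachuk, \emph{Two point-picking games derived from a
property of function spaces}, Quaest. Math. 41 (2018), 729--743.

\end{thebibliography}

\end{document}
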